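\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{\large\bf THE LIMIT LAWS OF THE MULTIVARIATE $q$--CENTRAL LIMIT THEOREM}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $q$-central limit theorem in $\R^d$ asserts the convergence of $q$-Fourier transforms, which do not determine distributions. We find what it implies for the distributions. For $1<q<1+2/d$ the normalized sums are tight, and their limit laws lie in an explicit convex set defined by majorization along rays. The sums converge to the expected $q$-Gaussian law if and only if the mean of one bounded test function does so, and the convergence then holds in total variation. For $q<1+2/(3d)$ every centered law of the convex set is the limit for some $q$-independent sequence with $q$-Gaussian terms. For $q<1+2/(3d+4)$ no other limits occur, whatever the terms. In particular the limit need not exist, and it can be degenerate, Gaussian or compactly supported.
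\end{abstract}

\section{INTRODUCTION}

The $q$-central limit theorem ($q$-CLT) of Umarov, Tsallis and Steinberg \cite{UTS}, extended to random vectors by Umarov and Tsallis \cite{UT07}, concerns sums of globally correlated variables called $q$-independent. Its hypothesis and its conclusion are both expressed through the $q$-Fourier transform
\[
\F_q[f](\xi)=\int_{\R^d}f(x)\bigl(1-i(q-1)(x,\xi)f(x)^{q-1}\bigr)^{-\frac1{q-1}}dx .
\]
The conclusion is that the transforms of the normalized sums converge to the transform of a $p$-Gaussian density, where $p$ is the index denoted by $q^d_{-1}$ in \cite{UT07}.

Hilhorst \cite{H} showed that $\F_q$ is not injective for $q>1$, so that convergence in distribution does not follow. He also asked whether the hypothesis can be met in a nontrivial way. Later work removes the ambiguity by adding data, such as the transforms of all translates \cite{JT} or $q$-moments \cite{JTC}, or by restricting $\F_q$ to a class that excludes the $q$-Gaussian \cite{SLHT}. The strongest statement about the limit theorem itself is in \cite{UT16}: for $d=1$ the limit is said to be unique and never compactly supported. That statement is still cited as settling the matter \cite{SLHT}. Under other kinds of dependence, $q$-Gaussian limits were obtained in \cite{VP,SS,BO}.

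In this paper we determine the limit laws, in every dimension. Theorem \ref{direct} confines them to an explicit set $\K$, and gives a necessary and sufficient condition, with an error bound, for convergence to the $p$-Gaussian in total variation. Theorem \ref{converse} shows that for $q<1+2/(3d)$ every centered law in $\K$ occurs. The two results give a complete classification for $q<1+2/(3d+4)$. They answer Hilhorst's question, and together with Proposition \ref{compact} they disprove the statement of \cite{UT16}. It is known that unconstrained correlations can produce any limit \cite{HS,H}. The difficulty here is that $q$-independence prescribes the transform of every partial sum exactly.

Several ideas are borrowed. The role of the variable $xf(x)^{q-1}$, and the resulting invariance of the transform, are due to Hilhorst for $d=1$. The Mellin transform is used to recover the law of this variable in \cite{SLHT}. The definition of $\K$ is modelled on Ryff's description of orbits by Hardy--Littlewood--P\'olya majorization \cite{R}. Section 4 adapts the iteration of convex integration, in the form used in \cite{DS}, to couplings with three prescribed marginals.

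\section{PRELIMINARIES}

Throughout, $d\ge1$, $1<q<1+2/d$, and
\begin{equation}\label{par}
a=\frac1{q-1},\qquad b=a+\frac d2,\qquad p=1+\frac1b,\qquad H=\frac{b}{2(b-d)} .
\end{equation}
Thus $d<b<2a$. The conditions $H<1$, $b>2d$ and $q<1+2/(3d)$ are equivalent.

We write $x=r\theta$ with $r=|x|$. The area of the unit sphere is $\omega_d$, with $\omega_1=2$, and $d\theta$ is the uniform probability measure on it. Weak convergence is denoted by $\Rightarrow$ and is metrized by the bounded Lipschitz norm $\|\cdot\|_*$. We put $D_Lg(x)=L^dg(Lx)$ and call $D_L$ a contraction if $L\ge1$. The letters $c,C$ denote positive constants that may change.

For $m>d/2$, the transform of index $1+1/m$ of a probability density $c(1+|x/\rho|^2)^{-m}$ is
\begin{equation}\label{stud}
\bigl(1+c^{2/m}\rho^2|\xi|^2/(4m^2)\bigr)^{d/2-m},
\end{equation}
as one sees by completing the square \cite[Lemma 2.2]{UT07}. In particular the standard $p$-Gaussian density $G(x)=c_0(1+r^2)^{-b}$ satisfies
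\[
\F_p[G](\xi)=(1+\beta|\xi|^2)^{-a},\qquad \beta=c_0^{2/b}/(4b^2).
\]

If $X$ has density $f$, we call $Y=Xf(X)^{1/b}$ its {\it level vector}. The level vector associated with $G$ is $Y_G$. Let $W$ be a gamma variable with shape $b$ and mean $1$, independent of everything else.

\begin{lem}\label{gamma}
{\rm(i)} $\F_p[X]$ is the characteristic function of $WY$.

{\rm(ii)} For an invertible matrix $A$, the level vector of $AX$ is $|\det A|^{-1/b}AY$.

{\rm(iii)} For arbitrary random vectors, $WY_n\Rightarrow WY$ implies $Y_n\Rightarrow Y$.

\noindent The same holds with $(q,a)$ in place of $(p,b)$.
\end{lem}

{\it Proof.} Part (i) follows from $\E e^{iyW}=(1-iy/b)^{-b}$, and (ii) is a change of variables. In (iii) the $Y_n$ are tight, because $\Pb(|WY_n|>R)\ge\Pb(W>1)\Pb(|Y_n|>R)$. If $Y'$ is a limit point, then $WY'$ and $WY$ have the same law. Since $\E W^{i\tau}=b^{-i\tau}\Gamma(b+i\tau)/\Gamma(b)\ne0$, the quantities $\E[|Y|^{i\tau}u(Y/|Y|);Y\neq0]$, with $\tau$ real and $u$ bounded, are the same for $Y$ and $Y'$. They determine the law. \qed

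For an integrable function $g$ and $t\ge0$ define
\[
M_g(\theta)=\omega_d\int_0^\infty g(r\theta)r^{d-1}dr,\qquad
T_g(\theta,t)=\omega_d\int_0^\infty\bigl(g(r\theta)-tr^{-b}\bigr)_+r^{d-1}dr .
\]
We call $M_g$ the {\it ray mass}, and we omit $\theta$ when it plays no role. Put $\Lambda=T_G$ and $t_*=\max r^bG$. The function $\Lambda$ is continuous, decreases strictly from $1$ to $0$ on $[0,t_*]$, and vanishes afterwards.

\begin{lem}\label{fibre}
If $f$ is a density with level vector $Y$, then for bounded $u$
\begin{equation}\label{TY}
\int u(\theta)T_f(\theta,t)\,d\theta=\E\bigl[u(Y/|Y|)(1-t|Y|^{-b})_+\bigr].
\end{equation}
Each of $\F_p[f]$, the law of $Y$, and $T_f$ (for almost all $\theta$) determines the other two.
\end{lem}

{\it Proof.} The vector $Y$ has the direction of $X$, and $|Y|^b=|X|^bf(X)$. This gives (\ref{TY}). The second distributional derivative of (\ref{TY}) in $t$ recovers the law of $Y$. The rest is Lemma \ref{gamma}. \qed

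Directly from the definition, $T_g$ is increasing and convex in $g$, decreasing and convex in $t$, and
\begin{equation}\label{rules}
T_{g+h}(t+t')\le T_g(t)+T_h(t'),\qquad T_{D_Lg}(t)=T_g(L^{b-d}t).
\end{equation}
Let $w\le C(1+r)^{-b}$ be a radial density, continuous and positive at $0$. Then $T_w(t)=0$ for large $t$, and
\[
t^{-d/b}\bigl(1-T_w(t)\bigr)=\omega_d\int_0^\infty\min\{w(t^{1/b}r\theta),r^{-b}\}\,r^{d-1}dr
\]
has a finite positive limit as $t\to0$. Consequently
\begin{equation}\label{low}
\min\{1,ct^{d/b}\}\le1-T_w(t)\le Ct^{d/b},\qquad t\ge0.
\end{equation}

The next lemma will show that $q$-products of transforms of $q$-Gaussians have the form required by Lemma \ref{gamma}. Its proof uses Zolotarev's contour for stable densities \cite{Z}.

\begin{lem}\label{stieltjes}
Let $a>d$ and $\gamma=1-d/(2a)$. For $N\ge2$ there are random variables $V_N\in(0,1/\gamma]$ with $\sup_N\E V_N^{-d/2}<\infty$ and
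\begin{equation}\label{VN}
\Bigl[1+N\Bigl(\bigl(1+\tfrac z{\gamma N}\bigr)^\gamma-1\Bigr)\Bigr]^{-a}=\E(1+V_Nz)^{-a},\qquad z\ge0 .
\end{equation}
\end{lem}

{\it Proof.} The function $\Psi(z)=(1+z)^\gamma-1+1/N$ has one zero $-z_0$, and $1/N\le z_0<1$. To get (\ref{VN}) it suffices to show that $\Psi(z)^{-a}=\int(z+u)^{-a}\sigma(du)$ for a positive measure $\sigma$ on $[z_0,\infty)$. One then takes $V_N=1/(\gamma Nu)$ under the probability measure $(Nu)^{-a}\sigma(du)$.

The function $e^{-t\Psi}$ is the Laplace transform of a function $P_t(x)\ge0$, a multiple of an exponentially tilted positive stable density. Hence $\Psi^{-a}$ is the Laplace transform of $x^{a-1}k(x)/\Gamma(a)$, where, since $a>1$,
\[
k(x)=\int_0^\infty\Bigl(\frac tx\Bigr)^{a-1}P_t(x)dt=a(a-1)\int_0^\infty\lambda^{a-2}k_\lambda(x)d\lambda,\qquad
k_\lambda(x)=\int_{\lambda x}^\infty\Bigl(1-\frac{\lambda x}t\Bigr)P_t(x)dt .
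\]
It is enough to represent $k_\lambda$, for all but one $\lambda$, as the Laplace transform of a positive measure on $[z_0,\infty)$. Laplace inversion and an integration by parts show that $P_t(x)$ and $(x/t)P_t(x)$ are the integrals of $e^{xz-t\Psi}/(2\pi i)$ and $\Psi'e^{xz-t\Psi}/(2\pi i)$ along the imaginary axis. On that axis ${\rm Re}\,\Psi\ge c(1+|z|^\gamma)$. Integrating in $t$ we get
\[
k_\lambda(x)=-\frac1{2\pi i}\int_{-i\infty}^{i\infty}e^{-xu(z)}\frac{u'(z)}{\Psi(z)}dz,\qquad u(z)=\lambda\Psi(z)-z .
\]
Move the contour to $1+z=(\lambda\sin\gamma\alpha/\sin\alpha)^{1/(1-\gamma)}e^{i\alpha}$, $|\alpha|<\pi$. This is allowed because ${\rm Re}\,u\ge c|z|^\gamma$ on the large arcs between the two contours. On the new contour $u$ is real. The contour crosses the real axis at the only zero $z_\lambda$ of $u'$, where $u$ attains its maximum over $(-1,\infty)$. So along each half of the contour $u$ increases from $u(z_\lambda)\ge u(-z_0)=z_0$ to $\infty$. For $z_\lambda\ne-z_0$ we obtain
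\[
k_\lambda(x)=\frac1\pi\int_{u(z_\lambda)}^\infty e^{-xu}\,\frac{{\rm Im}\,\Psi}{|\Psi|^2}\,du-\mathbf 1_{\{z_\lambda<-z_0\}}\frac{u'(-z_0)}{\Psi'(-z_0)}\,e^{-xz_0}.
\]
Here $\Psi$ is evaluated on the upper half of the contour, where ${\rm Im}\,\Psi>0$. The residue term is nonnegative, since $u'<0$ to the right of $z_\lambda$. This proves (\ref{VN}).

By concavity the left side of (\ref{VN}) is at most $(1+z/\gamma)^{-\gamma a}$. Multiply by $z^{d/2-1}$ and integrate. Since $\gamma a=a-d/2>d/2$, this bounds $\E V_N^{-d/2}$. \qed

\section{THE $q$-CONVERGENCE AND THE WEAK CONVERGENCE}

Call a function $g\ge0$ {\it admissible} if
\[
T_g(\theta,t)\le\Lambda(t)\quad\mbox{for almost all $\theta$ and all $t\ge0$}.
\]
Taking $t=0$ and $t=t_*$ gives $\int g\le1$ and $g\le t_*r^{-b}$. Define
\[
\K=\Bigl\{\,g\,dx+\bigl(1-{\textstyle\int} g\bigr)\delta_0:\ g\mbox{ admissible}\Bigr\},\qquad
\K_0=\{\nu\in\K:\ \nu\mbox{ has mean }0\}.
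\]
Both sets are convex. The set $\K$ contains $G$ and $\delta_0$. By (\ref{rules}) and (\ref{low}) it also contains the centered isotropic Gaussian laws of small variance and the uniform laws on small centered balls.

\begin{thm}\label{cont}
Let $f_n$ be densities with $\F_p[f_n]\to\F_p[G]$ pointwise. Then the $f_n$ are tight and all their weak limit points belong to $\K$.
\end{thm}

{\it Proof.} By Lemma \ref{gamma} the level vectors satisfy $Y_n\Rightarrow Y_G$. Splitting according to whether $r^bf_n\le t$, we have
\[
\int_{r>R}f_n\le t\int_{r>R}r^{-b}dx+\Pb(|Y_n|^b>t).
\]
Since $b>d$, tightness follows. Let $\nu$ be a limit point, let $u\ge0$ be continuous on the sphere, and let $\chi\in C_c(\R^d\setminus\{0\})$ with $0\le\chi\le1$. For $t>0$ we have $\int u\chi\,(f_n-tr^{-b})dx\le\int uT_{f_n}(\theta,t)d\theta$. In the limit, by (\ref{TY}),
\[
\int u\chi\,(d\nu-tr^{-b}dx)\le\Lambda(t)\int u\,d\theta .
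\]
The case $t=t_*$ shows that $\nu$ has a density $g$ outside the origin. Taking the supremum over $\chi$ gives $\int uT_g(\theta,t)d\theta\le\Lambda(t)\int u\,d\theta$. Hence $T_g(\theta,t)\le\Lambda(t)$ for almost all $\theta$ and all rational $t>0$, and then for all $t\ge0$ by monotone convergence. \qed

The $p$-Gaussian is singled out by the test function $\Phi(x)=r^2/(1+r^2)^2$. Under $G$ the variable $r^2/(1+r^2)$ has the beta law with parameters $d/2$ and $a$, so $\int\Phi G=ad/(2b(b+1))$.

\begin{lem}\label{TV}
Let $f$ be a density with $\int r^2f^{2p-1}=\int r^2G^{2p-1}$, and put $\eps=\int\Phi\,(G-f)$. Then
\[
0\le8\eps\le\|f-G\|_1\le C\eps^{1/3},
\]
where $C$ depends only on $q$ and $d$. For $d\ge3$ the exponent $1/3$ can be replaced by $1/2$.
\end{lem}

{\it Proof.} Let $m=2p-1$ and $\ell(u)=u^m-1-m(u-1)$. Then $\ell\ge0$, and $\ell(u)\ge c(1-u)^2$ on $[0,1]$. Since $\Phi$ is a constant multiple of $r^2G^{m-1}$, the hypothesis gives
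\[
\int\Phi\,G\,\ell(f/G)\,dx=m\eps .
\]
Thus $\eps\ge0$. Also $\eps\le\frac14\int(G-f)_+=\frac18\|f-G\|_1$. By the Cauchy--Schwarz inequality, for $0<s<1$,
\[
\int(G-f)_+\le\int_{\Phi\le s^2}G+C\eps^{1/2}\Bigl(\int_{\Phi>s^2}\frac G\Phi\Bigr)^{1/2}.
\]
The first term on the right is at most $C(s^d+s^{2b-d})\le Cs^d$. Therefore the last integral is at most $C/s$, and it is bounded if $d\ge3$. Now minimize over $s$. \qed

For the converse theorem we need a dense set of regular laws. Let $\mathcal D$ consist of the laws in $\K_0$ whose density part $g$ belongs to $C_c(\R^d\setminus\{0\})$, has constant ray mass, and satisfies
\begin{equation}\label{slack}
T_g\le(1-\eta)\Lambda,\qquad g\le(1-\eta)t_*r^{-b}
\end{equation}
for some $\eta\in(0,1)$. Such a law has an atom of mass at least $\eta$ at the origin.

\begin{lem}\label{dense}
The set $\mathcal D$ is weakly dense in $\K_0$.
\end{lem}

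{\it Proof.} Admissibility is preserved by decreasing the function, by rotations, by contractions and by averaging. Let $g$ be the density part of $\nu\in\K_0$, and let $\eps>0$ be small. Cut $g$ to a large annulus, and average it with a continuous weight over rotations and contractions near the identity. This gives an admissible $g_1\in C_c(\R^d\setminus\{0\})$, as close to $g$ in $L^1((1+r)dx)$ as we wish.

Fix a nonzero radial $\chi\in C_c(\R^d\setminus\{0\})$ with $0\le2\chi\le G$. As $\int xg_1$ can be made much smaller than $\eps$, there is a vector $v$ with $|v|\le1$ for which the admissible function
\[
g_2=(1-\eps)g_1+\eps\,\bigl(1+(v,\theta)\bigr)\chi
\]
has zero first moment.

It remains to equalize the ray masses. Put $n(\theta)=1-\eps-(1-2\eps)M_{g_2}(\theta)\in[\eps,1]$ and $\chi_1=\chi/\int\chi$. For large $K$ let
\[
h(r\theta)=n(\theta)\,(D_{Kn(\theta)}\chi_1)(r\theta),\qquad g_3=(1-2\eps)g_2+h .
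\]
Then $M_{g_3}=1-\eps$. The integral $\int h(r\theta)r^ddr$ does not depend on $\theta$, so $g_3$ has zero first moment. As $K\to\infty$ the support of $h$ shrinks to the origin and leaves that of $g_2$, and $t'=\max r^bh\to0$. For $t\ge t'$ we then have $T_{g_3}(t)\le(1-2\eps)\Lambda(t)$. For $t\le t'$ we have $T_{g_3}(t)\le1-\eps\le(1-\eps/2)\Lambda(t)$. So (\ref{slack}) holds with $\eta=\eps/2$, and the law defined by $g_3$ is within $C\eps$ of $\nu$. \qed

\section{SUMS WITH PRESCRIBED TRANSFORMS}

By Lemma \ref{fibre}, prescribing the transform of a sum means prescribing its function $T$. This section shows that it is enough to achieve an inequality for $T$.

A function $\kappa(s,s')$ on $\R^d\times\R^d$ has three marginals: $\int\kappa\,ds'$, $\int\kappa\,ds$, and $x\mapsto\int\kappa(s,s+x)ds$. Fix a density $\mu$. A {\it link} from a continuous density $g$ to a continuous density $g'$ is a strictly positive continuous $\kappa$ with marginals $(g,g',\mu)$, the first two identities holding at every point. A {\it profile} is a continuous convex function $\Theta:[0,\infty)\to[0,1]$ with $\Theta(0)=1$ that vanishes for large $t$. Let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to the Hilbert space $\mathcal H=L^2(r^bdx)$.

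Suppose that $g$ is a positive continuous density with $T_g\le\Theta$. Then $r^bg$ and $\|g\|^2$ are bounded by a constant depending only on $\Theta$, and $M_g=1$. The gap $\Delta(\theta,t)=\Theta(t)-T_g(\theta,t)\in[0,1]$ is continuous, by dominated convergence. Put
\[
Q_g(x)=g(x)\,\Delta\bigl(\theta,r^bg(x)\bigr).
\]

\begin{lem}\label{osc}
Let $g$ be as above, and let a link to $g$ and a link from $g$ be given. There are functions $e_n\in C_c^\infty(\R^d\setminus\{0\})$ with the following properties.

{\rm(i)} For large $n$, $g+e_n$ is a positive density, $T_{g+e_n}\le\Theta$, and $\|e_n\|\ge\|Q_g\|/32$.

{\rm(ii)} $e_n\to0$ weakly in $\mathcal H$, $\|e_n\|_*\to0$, and $\sup_\rho|\int_{r\le\rho}e_n|\to0$.

{\rm(iii)} For large $n$ there are links to and from $g+e_n$ whose other ends are those of the given links.
\end{lem}

{\it Proof.} If $Q_g=0$, take $e_n=0$. Otherwise choose a smooth $\psi$ with compact support in $\{x\ne0:Q_g>0\}$ such that $0\le\psi\le Q_g/8$ and $\|\psi\|\ge\|Q_g\|/16$. Put
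\[
F=n^{-2}\psi\sin nr,\qquad P_{ij}=\theta_i\theta_jF,\qquad
e_n=\sum_{i,j}\partial_i\partial_jP_{ij}=r^{1-d}\partial_r^2(r^{d-1}F)=-\psi\sin nr+O(1/n).
\]
The two exact expressions agree because both send a test function $u$ to $\int F\,\partial_r^2u\,dx$. Clearly $M_{e_n}=0$, (ii) holds, and $\|e_n\|^2\to\|\psi\|^2/2$. For large $n$ we have $|e_n|\le Q_g/4\le g/4$.

We check that $T_{g+e_n}\le\Theta$. Write $h=r^bg$. Both $\Theta$ and $T_g$ are convex and decreasing in $t$ with values in $[0,1]$, so their slopes lie in $[-1/t,0]$. It follows that
\begin{equation}\label{near}
|t-h|\le\tfrac14h\,\Delta(\theta,h)\quad\Longrightarrow\quad\Delta(\theta,t)\ge\tfrac23\Delta(\theta,h).
\end{equation}
Let $\delta>0$ be the minimum of $\Delta(\theta,h(x))$ on the support of $\psi$.

Suppose first that $\Delta(\theta,t)<\delta/2$. By (\ref{near}), $|t-h|>r^b|e_n|$ wherever the ray meets that support. Hence
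\[
T_{g+e_n}(\theta,t)-T_g(\theta,t)=\omega_d\int_{\{h>t\}}\partial_r^2(r^{d-1}F)\,dr=0,
\]
since $F\mathbf 1_{\{h>t\}}$ is smooth and compactly supported along the ray.

On the compact set where $\Delta(\theta,t)\ge\delta/2$, uniform continuity and periodicity give, uniformly,
\[
T_{g+e_n}(\theta,t)\to\omega_d\int_0^\infty\frac1{2\pi}\int_0^{2\pi}(g-\psi\sin\alpha-tr^{-b})_+\,d\alpha\;r^{d-1}dr .
\]
The inner average differs from $(g-tr^{-b})_+$ only where $|t-h|<r^b\psi$. There the difference is at most $\psi$, and $\psi\le\frac3{16}g\Delta(\theta,t)$ by (\ref{near}). So the limit is at most $T_g+\frac3{16}\Delta\le\Theta-\delta/4$. This proves (i).

Let $\kappa$ be the link to $g$. By Dini's theorem $\int_{|s|\le R}\kappa(s,s')ds\to g(s')$ locally uniformly as $R\to\infty$. Approximate $\kappa/g$ from below by a smooth function of compact support, and normalize it. This gives a smooth $k(s,s')$, defined for $s'$ near the support of $\psi$ and vanishing for large $|s|$, with $0\le k\le2\kappa/g(s')$ and $\int k\,ds=1$. Add to $\kappa$ the compactly supported function
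\[
\sum_{i,j}\partial_{s'_i}\bigl(\partial_{s_j}+\partial_{s'_j}\bigr)\bigl[P_{ij}(s')k(s,s')\bigr]=e_n(s')k(s,s')+O(1/n).
\]
Its marginals are $(0,e_n,0)$. Since $|e_nk|\le\kappa/2$, the sum is strictly positive for large $n$. The link from $g$ is treated by interchanging $s$ and $s'$. \qed

\begin{thm}\label{realize}
Let $g_1=\mu$. For each $N\ge2$ let there be a link from $g_{N-1}$ to $g_N$ and a profile $\Theta_N\ge T_{g_N}$. Then there are random vectors $X_1,X_2,\dots$, each with density $\mu$, such that for every $N\ge2$ the sum $X_1+\dots+X_N$ has a density $u_N$ with
\[
T_{u_N}(\theta,\cdot)=\Theta_N\ \mbox{ for almost all }\theta,\qquad\|u_N-g_N\|_*\le1/N .
\]
\end{thm}

{\it Proof.} Apply Lemma \ref{osc} repeatedly, visiting every $N\ge2$ infinitely often. A visit to $N$ changes only $g_N$ and its two links. Fix $N$, let $g^1=g_N,g^2,\dots$ be the successive values of this density, and put $e^k=g^{k+1}-g^k$. At each visit take $n$ so large that
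\[
\max_{i\le k}|\langle e^k,g^i\rangle|\le2^{-k},\qquad\|e^k\|_*\le2^{-k}/N,\qquad\sup_\rho\Bigl|\int_{r\le\rho}e^k\Bigr|\le2^{-k}.
\]
The numbers $\|g^k\|^2$ are bounded and satisfy $\|g^{k+1}\|^2\ge\|g^k\|^2-2^{1-k}$, so they converge. For $l>k$,
\[
\|g^l-g^k\|^2=\|g^l\|^2-\|g^k\|^2-2\langle g^l-g^k,g^k\rangle\le\|g^l\|^2-\|g^k\|^2+2^{2-k}.
\]
Hence $g^k$ converges in $\mathcal H$ to some $u_N$, and $\|Q_{g^k}\|\le32\|e^k\|\to0$. Since $b>d$, the convergence holds in $L^1(\{r>\rho\})$ for every $\rho>0$. No mass accumulates at the origin, because $\int_{r\le\rho}g^l\le\int_{r\le\rho}g^k+2^{1-k}$. Thus $g^k\to u_N$ in $L^1$, and $\|u_N-g_N\|_*\le1/N$.

Pass to a subsequence such that, on almost every ray, $g^k\to u_N$ almost everywhere and in $L^1(r^{d-1}dr)$, and $Q_{g^k}\to0$ almost everywhere. On such a ray the gaps converge uniformly in $t$ to $\Delta=\Theta_N-T_{u_N}\ge0$. Therefore $u_N\,\Delta(\theta,r^bu_N)=0$ for almost all $r$. The function $\Delta(\theta,\cdot)$ vanishes at $0$ and for large $t$. Suppose it is positive on a maximal interval $(t',t'')$. Then $r^bu_N$ avoids this interval almost everywhere, so $T_{u_N}$ is affine on it. But then $\Delta$ is convex on $[t',t'']$ and zero at both ends, a contradiction. Hence $T_{u_N}=\Theta_N$.

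Put $u_1=\mu$. The successive links between the indices $N-1$ and $N$ are tight, and any weak limit point is a probability measure with marginals $(u_{N-1},u_N,\mu)$. Let $S_1,S_2,\dots$ be a Markov chain with these measures as the laws of $(S_{N-1},S_N)$. Take $X_1=S_1$ and $X_N=S_N-S_{N-1}$. \qed

We shall also correct links by a simpler device. Fix a smooth probability density $\varphi$ supported in the unit ball. For a vector field $J$ such that $J$ and $\dv J$ are continuous and integrable, put
\[
\kappa_J(s,s')=\dv J(s')\,\varphi(s'-s)+\bigl(J(s'),\nabla\varphi(s'-s)\bigr).
\]

\begin{lem}\label{flux}
The marginals of $\kappa_J$ are $\bigl(0,\,\dv J,\,(\int J,\nabla\varphi)\bigr)$. If $e$ is continuous and supported in $[-1,1]^d$, with $\int e=0$ and $\int xe=0$, then there is a continuous function with marginals $(0,e,0)$, bounded by $C\|e\|_\infty$ and supported in a fixed compact set. The same holds for $(e,0,0)$.
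\end{lem}

{\it Proof.} The first statement follows by integration, since $\kappa_J=\dv_{s'}[J(s')\varphi(s'-s)]$. For the second, fix a continuous probability density $\sigma$ supported in $[-1,1]$, and put
\[
e_{(k)}=\sigma(x_1)\cdots\sigma(x_k)\int e\,dx_1\cdots dx_k,\qquad J_k=\int_{-\infty}^{x_k}(e_{(k-1)}-e_{(k)})\,dx_k .
\]
Here $e_{(0)}=e$ and $e_{(d)}=0$. So $J$ is supported in the cube, $\dv J=e$, $\|J\|_\infty\le C\|e\|_\infty$, and $\int J=-\int xe=0$. Take $\kappa_J(s,s')$ or $\kappa_J(s',s)$. \qed

\section{MULTIVARIATE $q$-CENTRAL LIMIT THEOREMS}

\subsection{The direct theorem}

Let $X_1,X_2,\dots$ have a common density $\mu$, and let each $S_N=X_1+\dots+X_N$ have a density. Following \cite{UT07}, we call the sequence {\it $q$-independent} if
\begin{equation}\label{qind}
\F_p[S_N]=\phi\otimes_q\dots\otimes_q\phi=\bigl[1+N(\phi^{-1/a}-1)\bigr]^{-a},\qquad N\ge2,
\end{equation}
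where $\phi=\F_s[\mu]$, with $s=q$ (type 1) or $s=p$ (type 3). The numbers refer to the rows of Table 1 of \cite{UT07}. Type 1 is the hypothesis of the main theorem there, type 3 is called type II in \cite{UT16}, and type 2 is treated in Proposition \ref{two}. Powers are principal, and we use them only near the positive axis.

As in the $q$-CLT we always assume that $\int x\mu^s=0$ and $\int r^2\mu^{2s-1}<\infty$. By Lemma \ref{gamma},
\[
\phi(\xi)=1-(\Sigma\xi,\xi)+o(|\xi|^2),\qquad\Sigma=\frac s2\int xx^T\mu^{2s-1}dx .
\]
The normalized sums are
\[
Z_N=N^{-H}AS_N,\qquad A=(\det B)^{1/(b-d)}B,\qquad B=(a\beta)^{1/2}\Sigma^{-1/2},
\]
and $f_N$ denotes the density of $Z_N$. Lemma \ref{gamma}(ii) gives
\begin{equation}\label{scale}
\F_p[Z_N](\xi)=\F_p[S_N](B\xi/\sqrt N).
\end{equation}

\begin{remark}{\rm
The exponent $H=1/(2(1+d-dp))$ is forced by the scaling of $\F_p$. Theorem 4.1 of \cite{UT07} is printed with $q$ in place of $p$, while the final section of that paper uses $p$.}
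\end{remark}

We speak of {\it model summands} if $\mu$ is an isotropic $s$-Gaussian. That is, $\mu$ is proportional to $(1+|x/\rho|^2)^{-a}$ for type 1 and to $(1+|x/\rho|^2)^{-b}$ for type 3. For type 1 with $a>d$, take $V_N$ from Lemma \ref{stieltjes}. For type 3 put $V_N=1$. By (\ref{stud}), (\ref{VN}) and (\ref{scale}), condition (\ref{qind}) for model summands says that $\F_p[Z_N](\xi)=\E(1+V_N\beta|\xi|^2)^{-a}$. Equivalently, the level vector of $Z_N$ has the law of $\sqrt{V_N}\,Y_G$, with independent factors. By Lemma \ref{fibre} this is the same as
\begin{equation}\label{target}
T_{f_N}(\theta,t)=\Lambda_N(t):=\E\,\Lambda(tV_N^{-b/2})\quad\mbox{for almost all }\theta .
\end{equation}
The $\Lambda_N$ are profiles and do not depend on $\rho$. By Lemma \ref{stieltjes}, (\ref{low}) and Lemma \ref{gamma}(iii),
\begin{equation}\label{LN}
\Lambda_N(t)=0\ \mbox{ for }t\ge C,\qquad1-\Lambda_N(t)\le C_0t^{d/b},\qquad\Lambda_N\to\Lambda\ \mbox{ uniformly},
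\end{equation}
with constants independent of $N$.

\begin{thm}\label{direct}
Let $1<q<1+2/d$, and let $(X_n)$ be $q$-independent of type 1 or 3.

{\rm(i)} The sequence $Z_N$ is tight, and the set $\mathcal L$ of its weak limit points is a nonempty compact connected subset of $\K$.

{\rm(ii)} For every $N\ge2$,
\[
\eps_N:=\frac{ad}{2b(b+1)}-\E\frac{|Z_N|^2}{(1+|Z_N|^2)^2}\ge0,\qquad8\eps_N\le\|f_N-G\|_1\le C\eps_N^{1/3},
\]
where $C=C(q,d)$, and the exponent can be taken to be $1/2$ if $d\ge3$. Hence weak convergence of $Z_N$ to $G$, convergence in total variation, and $\eps_N\to0$ are equivalent.

{\rm(iii)} If $q<1+2/(3d+4)$, then $\mathcal L\subset\K_0$. For model summands this holds whenever $q<1+2/(3d)$.

{\rm(iv)} If $q>1+2/(3d)$ and $\E|X_1|^{1/H}<\infty$, then $Z_N\to0$ in probability. Model summands satisfy this moment condition.
\end{thm}

{\it Proof.} We have $\phi(B\xi)^{-1/a}-1=\beta|\xi|^2+o(|\xi|^2)$. By (\ref{qind}) and (\ref{scale}), $\F_p[Z_N]\to\F_p[G]$, so Theorem \ref{cont} applies. Tightness implies that $Z_{N+1}-Z_N\to0$ in probability. A relatively compact sequence whose consecutive distances tend to zero has a connected set of limit points. This proves (i).

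For fixed $N$, both $\F_p[Z_N]$ and $\F_p[G]$ equal $1-a\beta|\xi|^2+o(|\xi|^2)$. By Lemma \ref{gamma} the two level vectors have the same second moment, that is,
\begin{equation}\label{second}
\int r^2f_N^{2p-1}=\int r^2G^{2p-1}.
\end{equation}
Now (ii) is Lemma \ref{TV}.

In (iii) the $Z_N$, $N\ge2$, are uniformly integrable. Indeed, $q<1+2/(3d+4)$ means $b/2-1>d$, and H\"older's inequality with (\ref{second}) gives
\[
\int_{r>R}rf_N\le C\Bigl(\int_{r>R}r^{1-b/2}dx\Bigr)^{2/(b+2)}.
\]
For model summands, (\ref{target}) and (\ref{LN}) give $f_N\le Cr^{-b}$, and $b>2d\ge d+1$. In both cases $X_3=S_3-S_2$ is integrable and $\E Z_N=N^{1-H}A\,\E X_1$ is bounded. Since $H<1$, we get $\E Z_N=0$, and the limit points are centered.

In (iv) we have $H>1$. By dominated convergence $N\Pb(|X_1|>N^H)\to0$, and
\[
N^{1-H}\E\bigl[|X_1|;|X_1|\le N^H\bigr]=\E\bigl[|X_1|^{1/H}(|X_1|/N^H)^{1-1/H};|X_1|\le N^H\bigr]\to0 .
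\]
These two facts give $Z_N\to0$. Model summands have finite moments of every order below $2a-d=b/H$, and $b>1$. \qed

\subsection{The converse theorem}

\begin{thm}\label{converse}
Let $1<q<1+2/(3d)$. For type 3 let $\mu=G$, and for type 1 let $\mu$ be a model density with $\rho\le\rho_0(q,d)$. Then every nonempty compact connected set $\mathcal L\subset\K_0$ is the set of weak limit points of $Z_N$ for some $q$-independent sequence of that type with common density $\mu$. In particular, for every $\nu\in\K_0$ there is such a sequence with $Z_N\Rightarrow\nu$.
\end{thm}

{\it Proof.} Here $A$ is a scalar. Put $L_N=N^H/A$, and write $\hat g=D_{L_N}g$ when $N$ is understood. We shall apply Theorem \ref{realize} with $\Theta_N(t)=\Lambda_N(L_N^{d-b}t)$. By (\ref{rules}) and (\ref{target}), the resulting sequence is $q$-independent. So it suffices to construct linked densities $g_1=\mu,g_2,\dots$ such that
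\begin{equation}\label{goal}
T_{\hat g_N}\le\Lambda_N\qquad(N\ge2)
\end{equation}
and the $\hat g_N$ have limit set $\mathcal L$. We take a fixed density $w$ and translate it by a slowly moving random center.

\medskip
{\it Step 1. A chain that stays in place.} The Student density $\mu$ is the law of $R\mathcal N$, where $\mathcal N$ is standard normal and $R^{-2}$ is an independent gamma variable. Let $\mathcal N_1,\mathcal N_2$ be jointly Gaussian standard normal vectors with cross-covariance $\frac12I$, independent of $R$. Then $\mathcal N_2-\mathcal N_1$ is standard normal too, so the density $\kappa^*$ of $(R\mathcal N_1,R\mathcal N_2)$ is a bounded link from $\mu$ to $\mu$. For $\eps_0\in(0,1)$ put
\[
w=(1-\eps_0)\mu+\eps_0\,\mu*\mu,\qquad
\kappa^0(s,s')=(1-\eps_0)\kappa^*(s,s')+\eps_0\int\kappa^*(s-y,s'-y)\mu(y)dy .
\]
Then $\kappa^0$ links $w$ to $w$, and $(1-\eps_0)\kappa^*+\eps_0\mu(s)\mu(s'-s)$ links $\mu$ to $w$. Moreover
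\begin{equation}\label{dom}
w+|\nabla w|\le C\mu\le C(1+r)^{-b},\qquad\kappa^0(s,s')\ge c\mu(s')\ \mbox{ for }|s'-s|\le1 .
\end{equation}
For the last bound, restrict the integral to $|y-s'|\le1$.

We claim that $g_N=w$ satisfies (\ref{goal}) for all $N\ge2$, if the parameters are chosen as follows.

For type 3 we have $A=1$ and $L_N^{b-d}=N^{b/2}\ge K^2$, where $K=2^{b/4}$. So we need $T_w(K^2t)\le\Lambda(t)$. For small $\eps_0$ we have $w\le KG$, which settles $t\ge t_*/K$. On $(0,t_*/K]$ the ratio $(1-\Lambda(K^2t))/(1-\Lambda(t))$ is continuous, exceeds $1$, and tends to $2^{d/2}$ at $0$. Its infimum therefore exceeds $1$. Since $1-T_w\ge(1-\eps_0)(1-\Lambda)$ by convexity, the claim holds for small $\eps_0$.

For type 1 take $\eps_0=1/2$. Then $\hat w=D_{L_N/\rho}w^1$, where $w^1$ does not depend on $\rho$. By (\ref{stud}), $A=c\rho^{-(1-d/a)/(1-d/b)}$. Since $a<b$, we get $L_N/\rho\ge1/(A\rho)\to\infty$ as $\rho\to0$. For small $\rho$ the claim follows from (\ref{rules}), (\ref{low}) and (\ref{LN}).

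\medskip
{\it Step 2. Moving the center.} For $v\in\R^d$ let $J_v(x)=-v\int_0^1w(x-\tau v)d\tau$. Then $\dv J_v=w(\cdot-v)-w$ and $\int J_v=-v$. By (\ref{dom}) there is $\eps>0$ such that $|\kappa_{J_v}|\le\kappa^0/2$ for $|v|\le\eps$. By Lemma \ref{flux}, the positive function $\kappa^v=\kappa^0+\kappa_{J_v}$ has marginals
\[
\bigl(w,\ w(\cdot-v),\ \mu-(v,\nabla\varphi)\bigr).
\]
The third marginal is affine in $v$. So if $\zeta_N$ are centered random vectors with $|\zeta_N-\zeta_{N-1}|\le\eps$, then
\[
\kappa_N(s,s')=\E\,\kappa^{\zeta_N-\zeta_{N-1}}(s-\zeta_{N-1},s'-\zeta_{N-1})
\]
is a link from $w_{N-1}$ to $w_N$, where $w_N=\E\,w(\cdot-\zeta_N)$.

Since $\mathcal L$ is compact and connected, it contains finite chains that are $1/k$-dense and have steps shorter than $1/k$. Concatenate them and apply Lemma \ref{dense}. We obtain laws $\nu_0=\delta_0,\nu_1,\nu_2,\dots$ in $\mathcal D$ with limit set $\mathcal L$ and $\|\nu_j-\nu_{j-1}\|_*\to0$. Let $h_j$ be the density part of $\nu_j$, and $\eta_j$ its constant in (\ref{slack}).

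Take independent vectors $U_j$ with laws $\nu_j$, and an independent variable $U$ uniform on $[0,1]$. Let $N_1\ge4$ and $N_{j+1}\ge4N_j$ be integers, to be chosen large. Put $\tau_j=(1+U)N_j$ and $\eps_j=\eps/(1+\|U_j\|_\infty)$. Define $\zeta_N=0$ for $N\le\tau_1$, and
\[
\zeta_N=U_j\,\min\{L_N,\ \eps_j(N-\tau_j),\ \eps_j(\tau_{j+1}-N)\},\qquad\tau_j\le N\le\tau_{j+1}.
\]
Then $\E\zeta_N=0$. Since $H<1$, we have $dL_N/dN\le\eps_j$ for $N\ge N_j$ if $N_j$ is large. The path $N\mapsto\zeta_N$ is then Lipschitz with constant $\eps$. For $2\le N<N_1$ we put $g_N=w_N=w$, and (\ref{goal}) holds by Step 1.

From now on $N_j\le N<N_{j+1}$ and $\eta=\eta_{j-1}\eta_j$. The symbol $o(1)$ denotes a quantity that tends to $0$ as $N_j\to\infty$ with $j$ fixed, uniformly in $N$, in $\theta$ and in the other $N_i$. Constants may depend on $j$.

The vectors $\zeta_{N-1},\zeta_N,\zeta_{N+1}$ are multiples of $U_{j-1}$ or $U_j$, so all three vanish with probability at least $\eta$. Hence
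\begin{equation}\label{res}
\kappa_N\ge\eta\kappa^0,\qquad\kappa_{N+1}\ge\eta\kappa^0 .
\end{equation}
Also, $\zeta_N/L_N$ equals $U_{j-1}$ or $U_j$ unless $|N-\tau_i|\le CN^H$ for some $i\in\{j-1,j,j+1\}$. That event forces $N_i\ge N/4$, so it has probability $O(N^{H-1})=o(1)$. Therefore
\[
\hat w_N=\alpha\hat w+\hat w*(h+\tilde h),\qquad\alpha=\Pb(\zeta_N=0)\ge\eta .
\]
Here $h=\lambda h_{j-1}+\lambda'h_j$ with $\lambda,\lambda'\ge0$, and $\tilde h$ is a mixture of contractions of $h_{j-1}$ and $h_j$ with total weight $1-\lambda-\lambda'=o(1)$.

\medskip
{\it Step 3. Two estimates and a correction.} Let $u,u'\ge0$ have integrals at most $1$, with $u\le tr^{-b}$ and $u'\le t'r^{-b}$. Splitting the convolution integral at $|y|=\delta|x|$ gives
\begin{equation}\label{conv}
u*u'\le\bigl(t(1-\delta)^{-b}+t'\delta^{-b}\bigr)r^{-b},\qquad0<\delta<1 .
\end{equation}
By (\ref{dom}), $\hat w\le CL_N^{d-b}r^{-b}=o(1)r^{-b}$. With (\ref{slack}) and (\ref{conv}) this gives
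\begin{equation}\label{upper}
\hat w_N\le(1-\eta+o(1))\,t_*r^{-b}.
\end{equation}
The second estimate is
\begin{equation}\label{err}
\hat w_N=\alpha\hat w+h+u,\qquad M_{|u|}(\theta)=o(1).
\end{equation}
Indeed, $\hat w*h-h$ tends to zero uniformly and is bounded by $Cr^{-b}$. As for $\hat w*\tilde h$, consider the convolution of any dilate of $w$ with any dilate of $h_{j-1}$ or $h_j$. Ray masses are invariant under dilation, so we may assume that one factor is undilated and the other is contracted. The convolution is then at most $C\min\{1,r^{-b}\}$, and its ray mass is bounded. As $\tilde h$ has total weight $o(1)$, (\ref{err}) follows.

The ray masses of $w$ and $h$ are constant, and $w_N$ is a probability density. So (\ref{err}) gives $M_{w_N}=1+o(1)$. Fix $\chi\in C_c(0,1)$ with $\omega_d\int\chi r^{d-1}dr=1$ and $\int\chi r^ddr=0$, and put
\[
e_N(r\theta)=\bigl(1-M_{w_N}(\theta)\bigr)\chi(r),\qquad g_N=w_N+e_N .
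\]
Then $M_{g_N}=1$. The function $e_N$ is continuous, with $\int e_N=0$, $\int xe_N=0$ and $\|e_N\|_\infty=o(1)$. Add to $\kappa_N$ and $\kappa_{N+1}$ the two functions given by Lemma \ref{flux}. For large $N_j$ they are at most $\eta\kappa^0/4$ in absolute value, and so $|e_N|\le\eta w/4$. Each link receives at most two corrections, and by (\ref{res}) it stays positive. Thus the $g_N$ are linked.

\medskip
{\it Step 4. Verification of (\ref{goal}).} Define $t_0$ by $C_0t_0^{d/b}=\eta/2$, and put $t_1=(1-\eta/2)t_*$. The following holds for large $N_j$.

For $t\ge t_1$ we have $T_{\hat g_N}(t)=0$, by (\ref{upper}) and $|\hat e_N|\le\hat w$.

For $t\le t_0$ we use $M_{\hat g_N}=1$ and $\hat g_N\ge\eta\hat w/2$. By (\ref{low}) and (\ref{LN}),
\[
1-T_{\hat g_N}(t)=\omega_d\int_0^\infty\min\{\hat g_N,tr^{-b}\}r^{d-1}dr\ge\frac\eta2\min\{1,c(L_N^{b-d}t)^{d/b}\}\ge C_0t^{d/b}\ge1-\Lambda_N(t).
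\]

For $t_0\le t\le t_1$ we use $\alpha\hat w+\hat e_N\le o(1)r^{-b}$. By (\ref{rules}), (\ref{err}) and (\ref{slack}),
\[
T_{\hat g_N}(t)\le T_h(t-o(1))+M_{|u|}\le(1-\eta)\Lambda(t)+o(1)\le\Lambda_N(t),
\]
because $\Lambda(t)\ge\Lambda(t_1)>0$ and $\Lambda_N\to\Lambda$ uniformly. This proves (\ref{goal}).

Finally, $\hat g_N$ is within $o(1)$ of a convex combination of $\nu_{j-1}$ and $\nu_j$ in the norm $\|\cdot\|_*$. Choose each $N_j$ so large that all the above holds and this distance is at most $1/j$. Then $\hat g_N$ has the same limit set as $\nu_j$, which is $\mathcal L$. \qed

\begin{cor}\label{class}
Let $1<q<1+2/(3d+4)$, and fix type 1 or type 3. A law is the weak limit of $Z_N$ for some $q$-independent sequence if and only if it belongs to $\K_0$. The possible sets of limit points are exactly the nonempty compact connected subsets of $\K_0$. For model summands both statements hold in the whole range $1<q<1+2/(3d)$.
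\end{cor}

\begin{remark}{\rm
Step 1 does not use $H<1$. With Theorem \ref{realize} it gives $q$-independent sequences with model summands for all $1<q<1+2/d$ in type 3, and for all $1<q<1+1/d$ in type 1. So Theorem \ref{direct}(iv) is not vacuous. The results are collected in Table \ref{table}.}
\end{remark}

\begin{table}[h]
\centering
\caption{Limit laws of $Z_N$ under $q$-independence of type 1 or 3.}\label{table}
\medskip
\begin{tabular}{|l|l|l|}\hline
{\bf Range of $q-1$} & {\bf Summands} & {\bf Possible limits}\\\hline
$(0,\,2/(3d+4))$ & arbitrary & exactly $\K_0$\\\hline
$(0,\,2/(3d))$ & model & exactly $\K_0$\\\hline
$(2/(3d),\,2/d)$ & $\E|X_1|^{1/H}<\infty$ & only $\delta_0$\\\hline
$(0,\,2/d)$ & arbitrary & contained in $\K$\\\hline
\end{tabular}
\end{table}

\subsection{Two complements}

The argument of \cite{UT16} is stated partly for compactly supported summands and partly under a growth condition on the integral of the $(2p-1)$-th power of the density of $S_N$. Neither restriction saves its conclusion. In the following example the summands have compact support and the law of $Z_N$ does not depend on $N$, so the growth condition holds exactly. For $d=1$ the density is Hilhorst's \cite{H}, and the hypothesis reads $p\le4/3$. The coupling is of the kind used for the joint mixability of elliptical laws \cite{WW}.

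\begin{prop}\label{compact}
Let $k=b-d\ge\max\{d,2\}$, and put
\[
\mu(x)=c_0\Bigl(\frac v{v^2+r^2}\Bigr)^b,\qquad v=(1-r^k)_+^{1/k}.
\]
There is a $q$-independent sequence of type 3 in which every $X_n$ and every $Z_N$ has the continuous, compactly supported density $\mu$.
\end{prop}

{\it Proof.} For $0<r<1$ define $y\in(0,\infty)$ by $y^{-k}=r^{-k}-1$. Then $r^b\mu(r\theta)=y^bG(y\theta)$ and $r^{d-1-b}dr=y^{d-1-b}dy$. So $T_\mu=\Lambda$, which shows that $\mu$ is a density with $\F_p[\mu]=\F_p[G]$. The function $\mu^{1/b}$ is proportional to $(1+y^k)^{1/k}/(1+y^2)$, and this decreases because $y^{k-2}(1-y^2)\le2$. Thus $\mu$ is a mixture of uniform laws on centered balls, with some random radius $R$.

The coordinate projection $\Pi:\R^{d+2}\to\R^d$ maps the uniform law on the unit sphere to the uniform law on the unit ball. Since $H\le1$, we can choose unit vectors $v_n\in\R^{d+2}$ successively so that $|v_1+\dots+v_N|=N^H$. Let $O$ be a uniform random rotation independent of $R$, and put $X_n=R\,\Pi Ov_n$. Then $X_n$ and $S_N/N^H$ have density $\mu$. Hence $\F_p[S_N](\xi)=(1+N\beta|\xi|^2)^{-a}$, which is (\ref{qind}). \qed

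The second row of Table 1 of \cite{UT07} replaces $\F_p[S_N]$ by $\F_q[S_N]$ in (\ref{qind}), with $s=q$. In the multivariate case this hypothesis is empty.

\begin{prop}\label{two}
If $d\ge2$, no sequence with $\int x\mu^q=0$ and $\int r^2\mu^{2q-1}<\infty$ is $q$-independent of type 2.
\end{prop}

{\it Proof.} Otherwise $\F_q[S_N](\xi/\sqrt N)\to(1+(\Sigma\xi,\xi)/a)^{-a}$. As in Lemma \ref{gamma}, the level vectors of index $q$, divided by $\sqrt N$, are tight. After a linear change of variables, a limit point $Y$ satisfies $\E e^{i(\xi,W'Y)}=(1+|\xi|^2)^{-a}$, where $W'$ is an independent gamma variable with shape $a$ and scale $1$. Comparing moments, for every unit vector $\xi$,
\[
\E(\xi,Y)^{2k}=\frac{(2k)!\,\Gamma(a+k)}{k!\,\Gamma(a+2k)}\to2^{1-a},\qquad k\to\infty .
\]
Hence $|Y|\le1$ almost surely, and $\Pb(Y=\pm\xi)=2^{1-a}$ for every unit vector $\xi$. This is impossible when there are infinitely many directions. \qed

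\section{Final remarks}

{\it The role of the $p$-Gaussian.}\\
The $p$-Gaussian is the law with respect to which $\K$ is defined, but $q$-independence alone does not make it an attractor. The missing hypothesis is the single scalar condition $\eps_N\to0$ of Theorem \ref{direct}(ii). No bound in terms of $N$ alone can replace the bound in terms of $\eps_N$. Indeed, take $\mathcal L=\{G\}$ in Theorem \ref{converse}. Each $\nu_j$ differs from $G$, and the $N_j$ may grow as fast as we like, so the convergence can be arbitrarily slow.

\medskip\noindent
{\it What remains open.}\\
For $1+2/(3d+4)\le q<1+2/(3d)$ we have not decided whether summands with heavy tails can produce limits in $\K\setminus\K_0$. For $q=1+2/(3d)$, and for larger $q$ with $\E|X_1|^{1/H}=\infty$, we know that the limits lie in $\K$ but not exactly which ones occur. We have not treated $q<1$, the endpoint $q=1+2/d$, type 2 in dimension one, or the sequential transform of \cite{UT07}.

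\begin{thebibliography}{99}
\bibitem{UTS} S. Umarov, C. Tsallis and S. Steinberg, On a $q$-central limit theorem consistent with nonextensive statistical mechanics, {\it Milan J. Math.} {\bf 76} (2008), 307--328.
\bibitem{UT07} S. Umarov and C. Tsallis, Multivariate generalizations of the $q$-central limit theorem, arXiv:cond-mat/0703533.
\bibitem{H} H. J. Hilhorst, Note on a $q$-modified central limit theorem, {\it J. Stat. Mech.} (2010), P10023.
\bibitem{JT} M. Jauregui and C. Tsallis, $q$-generalization of the inverse Fourier transform, {\it Phys. Lett. A} {\bf 375} (2011), 2085--2088.
\bibitem{JTC} M. Jauregui, C. Tsallis and E. M. F. Curado, $q$-moments remove the degeneracy associated with the inversion of the $q$-Fourier transform, arXiv:1108.2690.
\bibitem{SLHT} B. S\'andor, H. S. Lima, M. Honti and C. Tsallis, An inverse $q$-Fourier transform and the symmetric $(q,\alpha)$-stable distribution, arXiv:2612.09740.
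\bibitem{UT16} S. Umarov and C. Tsallis, The limit distribution in the $q$-CLT for $q\ge1$ is unique and can not have a compact support, arXiv:1609.02425.
\bibitem{VP} C. Vignat and A. Plastino, Central limit theorem, deformed exponentials and superstatistics, arXiv:0706.0151.
\bibitem{SS} H. Suyari and A. M. Scarfone, A constructive approach to $q$-Gaussian distributions: $\alpha$-divergence as rate function and generalized de Moivre--Laplace theorem, arXiv:2603.21391.
\bibitem{BO} G. B. Bagci and T. Oikonomou, A feedback-driven central limit theorem with $q$-Gaussian limits, arXiv:2611.20201.
\bibitem{HS} H. J. Hilhorst and G. Schehr, A note on $q$-Gaussians and non-Gaussians in statistical mechanics, {\it J. Stat. Mech.} (2007), P06003.
\bibitem{R} J. V. Ryff, Orbits of $L^1$-functions under doubly stochastic transformations, {\it Trans. Amer. Math. Soc.} {\bf 117} (1965), 92--100.
\bibitem{DS} C. De Lellis and L. Sz\'ekelyhidi Jr., The Euler equations as a differential inclusion, {\it Ann. of Math.} {\bf 170} (2009), 1417--1436.
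\bibitem{Z} V. M. Zolotarev, {\it One-dimensional Stable Distributions}, Amer. Math. Soc., Providence, 1986.
\bibitem{WW} B. Wang and R. Wang, Joint mixability, {\it Math. Oper. Res.} {\bf 41} (2016), 808--826.
\end{thebibliography}

\end{document}
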